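\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Alt}{\operatorname{A}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title{Essential dimension of symmetric groups in prime characteristic via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edens and Reichstein proved that the essential dimension of the symmetric group $\Sym_n$ is at most $n-4$ over a field $k$ of odd characteristic $p$ dividing $n$, provided that $n$ has at least five non-zero binary digits, or at least four if $k \supset \mathbb F_{p^2}$. We give a short, elementary proof of their theorem. The required Tschirnhaus transformation is written down from a null vector of a skew-symmetric matrix of odd order. We use neither Springer's theorem on quadratic forms nor the specialization theory of essential dimension.
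\end{abstract}

\maketitle

\section{Introduction}

The essential dimension $\ed_k(\Sym_n)$ counts the parameters that remain in the general polynomial of degree $n$ over a field $k$, once it has been simplified as far as Tschirnhaus transformations allow. The formal definition, recalled in Section~\ref{sect.prelim}, is due to J.~Buhler and Z.~Reichstein~\cite{br}. They showed that in characteristic $0$,
\[ \lfloor n/2 \rfloor \leqslant \ed_k(\Sym_n) \leqslant n-3 \qquad (n \geqslant 5). \]
The upper bound holds over every field and is expected to be sharp in characteristic $0$. O.~Edens and Z.~Reichstein~\cite{er} discovered that it need not be sharp in prime characteristic.

The aim of this note is to give a simpler proof of their result, which reads as follows.

\begin{theorem}[Edens--Reichstein] \label{thm.main}
Let $p$ be an odd prime, $k$ a field of characteristic $p$, and $n = 2^{m_1} + \ldots + 2^{m_r}$ a multiple of $p$, with $m_1 > \ldots > m_r \geqslant 0$. Suppose that either $r \geqslant 5$, or $r = 4$ and $\mathbb F_{p^2} \subset k$. Then $\ed_k(\Sym_n) \leqslant n-4$.
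\end{theorem}

\begin{remark} \label{rem.main}
(a) The proof in~\cite{er} centers on the quadric $X \subset \mathbb A^n$ given by $\sum x_i = \sum x_i^2 = 0$. An equivariant rational map $\mathbb A^n \dashrightarrow X$ is found there by decomposing an \'etale algebra over an extension of odd degree~\cite{brassil} and applying Springer's theorem~\cite{springer} to a subquotient of its trace form. The bound is then deduced from the irreducibility of $X$ and the description of its singular locus~\cite{brassil}, a specialization theorem of Reichstein and F.~Scavia~\cite{rs}, and a study of the orbits of the affine group on $X$.

We use none of these results. The map is given by formula~\eqref{e.alpha} below and checked by a two-line computation. The bound is then read off from an explicit subfield of $k(x_1, \ldots, x_n)$.

\smallskip
(b) Three ingredients are retained from~\cite{er}: the quadric $X$, the system~\eqref{e.system}, and the use of ratios of differences to exploit the translation invariance of $X$. The use of binary expansions in the study of trace forms is older; see J.-P.~Serre~\cite{serre} and M.~Brassil and Reichstein~\cite{brassil}.

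\smallskip
(c) Our key step, Proposition~\ref{prop.reduction}, is in substance a case of Springer's theorem, proved directly. Skew-symmetric matrices of the form~\eqref{e.A} appear in the work of A.~Fanelli, L.~Gruson and N.~Perrin~\cite[Section 2]{fgp} on rational curves through given points of a quadric. What we add is the application of this device to an $\Sym_n$-orbit, with parameters chosen so that the whole construction is equivariant.
\end{remark}

Section~\ref{sect.prelim} fixes notation. In Section~\ref{sect.quadric} we find an $\Sym_n$-orbit of odd size in $X(k)$, and in Section~\ref{sect.reduction} we turn it into a Tschirnhaus transformation. The parameters are counted in Section~\ref{sect.conclusion}.

\section{Preliminaries on essential dimension}
\label{sect.prelim}

From now on $k$, $p$ and $n$ are as in Theorem~\ref{thm.main}; in particular, $n \geqslant 15$. Let $x_1, \ldots, x_n$ be independent variables, and set
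\[ L = k(x_1, \ldots, x_n), \qquad K = L^{\Sym_n}, \]
where $\sigma \in \Sym_n$ acts by $\sigma(x_i) = x_{\sigma(i)}$. The field $K$ is infinite, even if $k$ is finite.

The \emph{essential dimension} $\ed_k(\Sym_n)$ is the least value of $\trdeg_k(F)$ over all $\Sym_n$-stable fields $k \subset F \subset L$ on which $\Sym_n$ acts faithfully. In geometric language, these are the function fields of the $\Sym_n$-compressions of $\mathbb A^n$. For the standard equivalent forms of the definition, see~\cite{br} and~\cite{bf}.

\section{Preliminaries on the quadric $X$}
\label{sect.quadric}

Write $\langle v, w \rangle = v_1 w_1 + \ldots + v_n w_n$. For a field $E \supset k$, put
\[ X(E) = \{ \, v \in E^n \mid v_1 + \ldots + v_n = 0 \text{ and } \langle v, v \rangle = 0 \, \}. \]
The group $\Sym_n$ acts on $k^n$ by $(\sigma v)_{\sigma(i)} = v_i$, preserving $\langle \ , \ \rangle$ and $X(k)$. We call a vector \emph{constant} if all of its coordinates are equal.

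\begin{lemma} \label{lem.orbit}
$X(k)$ contains a non-constant vector whose $\Sym_n$-orbit has odd size.
\end{lemma}

\begin{proof}
Put $n_j = 2^{m_j}$ and consider the system
\begin{equation} \label{e.system}
n_1 a_1 + \ldots + n_{r-1} a_{r-1} = 0, \qquad n_1 a_1^2 + \ldots + n_{r-1} a_{r-1}^2 = 0.
\end{equation}
Eliminating $a_{r-1}$ leaves one quadratic form over $\mathbb F_p$ in $r-2$ variables. A form in two variables has a non-trivial zero over $\mathbb F_{p^2}$. A form in three or more variables has one over $\mathbb F_p$. (Diagonalize it, and note that for $\lambda, \mu \neq 0$ the expressions $\lambda s^2$ and $-\mu t^2 - \nu$ each take $(p+1)/2$ values, so they share a value.) Thus~\eqref{e.system} has a non-zero solution over $k$.

Set $a_r = 0$, and let $u \in k^n$ consist of $n_1$ copies of $a_1$, followed by $n_2$ copies of $a_2$, and so on. Then $u$ is non-constant and lies in $X(k)$. It is fixed by $\Sym_{n_1} \times \ldots \times \Sym_{n_r}$, so the size of its orbit divides $n!/(n_1! \cdots n_r!)$. This number is odd: by Legendre's formula, the exponent of $2$ is $n - r$ in $n!$ and $n_j - 1$ in $n_j!$.
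\end{proof}

\section{Reduction to $X$}
\label{sect.reduction}

We now construct the Tschirnhaus transformation.

\begin{proposition} \label{prop.reduction}
There is a vector $\alpha = (\alpha_1, \ldots, \alpha_n) \in X(L)$ with pairwise distinct coordinates such that $\sigma(\alpha_i) = \alpha_{\sigma(i)}$ for all $\sigma \in \Sym_n$ and all $i$.
\end{proposition}

\begin{proof}
Let $\Omega \subset X(k)$ be the orbit from Lemma~\ref{lem.orbit}, and $N = |\Omega|$. To each $v \in \Omega$ attach the linear form $t_v = v_1 x_1 + \ldots + v_n x_n \in L$. These forms are pairwise distinct, and $\sigma(t_v) = t_{\sigma v}$. Define a skew-symmetric matrix $A = (A_{vw})_{v, w \in \Omega}$ over $L$ by
\begin{equation} \label{e.A}
A_{vw} = \frac{\langle v, w \rangle}{t_v - t_w} \quad (v \neq w), \qquad A_{vv} = 0.
\end{equation}
Then $\sigma(A_{vw}) = A_{\sigma v, \sigma w}$. Since $\langle v, v \rangle = 0$, the identity $\langle v, w \rangle = (t_v - t_w) A_{vw}$ holds for $v = w$ as well.

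Let $V = (t_v^{\, j})_{v \in \Omega, \; 0 \leqslant j < N}$, an invertible Vandermonde matrix. The entries $\sum_{v,w} t_v^{\, i} A_{vw} t_w^{\, j}$ of $V^{T} A V$ are $\Sym_n$-invariant, so they lie in $K$. Being skew-symmetric of odd order, $V^T A V$ annihilates some non-zero $b \in K^N$. The vector $c = Vb$, with entries $c_v = \sum_j b_j t_v^{\, j}$, therefore satisfies
\[ c \neq 0, \qquad Ac = 0, \qquad \sigma(c_v) = c_{\sigma v}. \]
As $\Omega$ is a single orbit, every $c_v$ is non-zero. For $z \in K$ different from all the $t_v$, set
\begin{equation} \label{e.alpha}
\alpha = \sum_{v \in \Omega} \frac{c_v}{z - t_v} \, v \ \in \ L^n.
\end{equation}
Since $v_i = (\sigma v)_{\sigma(i)}$, reindexing the sum by $v \mapsto \sigma v$ gives $\sigma(\alpha_i) = \alpha_{\sigma(i)}$. The coordinates of $\alpha$ add up to $0$, because those of each $v$ do. Moreover,
\begin{align*}
\langle \alpha, \alpha \rangle
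&= \sum_{v, w} c_v c_w A_{vw} \, \frac{t_v - t_w}{(z - t_v)(z - t_w)}
= \sum_{v, w} c_v c_w A_{vw} \Big( \frac{1}{z - t_v} - \frac{1}{z - t_w} \Big) \\
&= 2 \sum_{v} \frac{c_v}{z - t_v} \sum_w A_{vw} c_w = 0,
\end{align*}
by skew-symmetry and $Ac = 0$. Hence $\alpha \in X(L)$.

It remains to choose $z$. Given $i \neq j$, some $v \in \Omega$ has $v_i \neq v_j$, because $\Omega$ consists of all rearrangements of a non-constant vector. Viewed as a rational function of $z$ with coefficients in $L$, the difference $\alpha_i - \alpha_j$ then has a pole at $t_v$, with residue $c_v(v_i - v_j) \neq 0$. So it has only finitely many zeros. Since $K$ is infinite, some $z \in K$ makes all of these differences non-zero.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.main}}
\label{sect.conclusion}

Take $\alpha$ as in Proposition~\ref{prop.reduction} and put
\[ y_i = \frac{\alpha_i - \alpha_1}{\alpha_2 - \alpha_1}, \qquad F = k(y_1, \ldots, y_n) \subset L. \]
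The $y_i$ are pairwise distinct, with $y_1 = 0$ and $y_2 = 1$. Theorem~\ref{thm.main} follows from the next lemma and the definition of $\ed_k(\Sym_n)$.

\begin{lemma} \label{lem.conclusion}
{\rm (a)} $F$ is $\Sym_n$-stable, and $\Sym_n$ acts faithfully on it.

{\rm (b)} $\trdeg_k(F) \leqslant n-4$.
\end{lemma}

\begin{proof}
(a) We have $\sigma(y_i) = (y_{\sigma(i)} - y_{\sigma(1)})/(y_{\sigma(2)} - y_{\sigma(1)}) \in F$. If the kernel of the action were non-trivial, it would contain $\Alt_n$. But the $3$-cycle $(3 \; 4 \; 5)$ sends $y_3$ to $y_4 \neq y_3$.

\smallskip
(b) Since $\alpha \in X(L)$ and $n = 0$ in $k$,
\[ \sum_i (\alpha_i - \alpha_1) = -n\alpha_1 = 0 \qquad \text{and} \qquad \sum_i (\alpha_i - \alpha_1)^2 = n \alpha_1^2 = 0. \]
Thus $\sum y_i = \sum y_i^2 = 0$. It follows that $y_3 + y_4$ and $y_3^2 + y_4^2$ lie in $F_0 = k(y_5, \ldots, y_n)$. As $p \neq 2$, so does $y_3 y_4$. Hence $F = F_0(y_3, y_4)$ is algebraic over $F_0$, which is generated over $k$ by $n - 4$ elements.
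\end{proof}

We close with two variants, neither of which is needed for Theorem~\ref{thm.main}.

\begin{remark}
When $r = 4$, the assumption $\mathbb F_{p^2} \subset k$ served only to solve~\eqref{e.system}. Eliminating $a_3$ and multiplying by $n_3$ gives the form
\[ n_1(n_1 + n_3) a_1^2 + 2 n_1 n_2 a_1 a_2 + n_2 (n_2 + n_3) a_2^2, \]
whose discriminant in $k$ is $-4 n_1 n_2 n_3 (n_1 + n_2 + n_3) = 4 n_1 n_2 n_3 n_4$. So it is enough to assume that $2^{m_1 + m_2 + m_3 + m_4}$ is a square in $k$. For example, $\ed_k(\Sym_{15}) \leqslant 11$ already for $k = \mathbb F_3$ and $k = \mathbb F_5$.
\end{remark}

\begin{remark}
The published version of~\cite{er} also treats $p = 2$. In that characteristic our argument gives $\ed_k(\Sym_n) \leqslant n-4$ whenever $4 \mid n$ and $r \geqslant 2$. In the definition of $X$, replace $\langle v, v \rangle$ by $s_2(v) = \sum_{i<j} v_i v_j$. In Lemma~\ref{lem.orbit} take $a_1 = 1$ and $a_2 = \ldots = a_r = 0$. The matrix $V^T A V$ is alternating of odd order, hence still singular. On the hyperplane $\sum v_i = 0$ the polar form of $s_2$ is $\langle \ , \ \rangle$, so the computation in Section~\ref{sect.reduction}, summed over unordered pairs $\{v, w\}$, yields
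\[ s_2(\alpha) = \sum_v \frac{c_v}{z - t_v} \sum_w A_{vw} c_w = 0. \]
Finally, $n = \binom{n}{2} = 0$ in $k$, so $\sum y_i = s_2(y) = 0$. Once again $y_3 + y_4$ and $y_3 y_4$ lie in $F_0$.
\end{remark}

\end{document}
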